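\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title{Observability on cuboids with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin problem, cuboids, Schr\"odinger equation, observability, localization.}

\begin{abstract}
We study the Schr\"odinger equation on a cuboid with a Robin boundary condition. With Dirichlet or Neumann conditions, its solutions are known to be observable from every nonempty open set. We show that for a variable Robin coefficient the answer depends on the dimension. On any rectangle, and for any coefficient which is continuous on each side, observability holds from every set of positive measure and in arbitrarily short time. In particular, Robin eigenfunctions of a rectangle cannot localize. In every dimension $d\ge3$ the corresponding statement is false: a smooth nonnegative coefficient on one face of the cube produces solutions which asymptotically avoid a fixed open set. Both results come from an analysis of the lattice points coupled by the boundary condition. In dimension three it can couple two lattice lines of different slopes, and the resulting system has no unique continuation property for individual components.
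\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Observability on cuboids}
Let $\Omega=(0,a_1)\times\dots\times(0,a_d)$. By a \emph{Robin coefficient} $\sigma$ we mean a real continuous function on each closed face of $\Omega$; no matching at the edges is required. The Robin Laplacian $H=H_\sigma$ is the self-adjoint operator associated with the form
\[
\int_\Omega|\nabla u|^2+\int_{\partial\Omega}\sigma|u|^2,\qquad u\in H^1(\Omega).
\]
We say that $H$ is \emph{observable} from $\omega\subset\Omega$ in time $T$ if there is a constant $C$ such that
\begin{equation}\label{eq:obs}
\|u_0\|_{L^2(\Omega)}^2\le C\int_0^T\|e^{-itH}u_0\|_{L^2(\omega)}^2\,dt\qquad\text{for all }u_0\in L^2(\Omega).
\end{equation}
By duality, this is equivalent to exact controllability of the Schr\"odinger equation by $L^2$ controls supported in $\omega$.

Many billiard trajectories in a cuboid never meet a given small open set. Nevertheless, with Dirichlet or Neumann conditions, \eqref{eq:obs} holds for every nonempty open set. This goes back to Haraux \cite{Har} and Jaffard \cite{Jaf} for rectangles, and to Komornik \cite{Kom} in higher dimensions. The property is remarkably stable under perturbations. On two-dimensional tori, Burq and Zworski \cite{BZ1} added smooth potentials, and Bourgain, Burq and Zworski \cite{BBZ} added potentials in $L^2$. Observation from sets of positive measure was obtained in \cite{BZ2}. Anantharaman and Maci\`a \cite{AM} treated tori of any dimension, for a class of bounded potentials containing all continuous ones; see \cite{BuZh} for more recent work in rough settings.

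These results do not cover the Robin problem. After reflection in the faces, a Robin coefficient becomes a potential which is a singular measure, and whose Fourier coefficients do not decay. The Robin case is also left aside by Nguyen and Grebenkov \cite[Section 4.1]{NG} in their discussion of the localization problem on cuboids, which asks whether eigenfunctions can asymptotically avoid an open set. For constant $\sigma$, the Robin spectrum of a rectangle was studied in \cite{RW}. We are not aware of any observability result from arbitrary open sets for variable $\sigma$, where separation of variables is unavailable.

\subsection{Main results}
We determine the dimensions in which observability holds for all Robin coefficients.

\begin{thm}\label{thm:two}
Let $\Omega\subset\R^2$ be a rectangle and let $\sigma$ be any Robin coefficient. Then $H_\sigma$ is observable from every measurable set $\omega\subset\Omega$ of positive measure, in every time $T>0$.
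\end{thm}

Applying \eqref{eq:obs} to an eigenfunction solves the localization problem for Robin rectangles.

\begin{cor}
Under the assumptions of Theorem \ref{thm:two}, there is $c>0$ such that $\|u\|_{L^2(\omega)}\ge c\|u\|_{L^2(\Omega)}$ for every eigenfunction $u$ of $H_\sigma$.
\end{cor}

\begin{thm}\label{thm:three}
Let $d\ge3$ and $\Omega=(0,\pi)^d$. There exist a Robin coefficient $\sigma\ge0$, smooth on one face and zero on the others, a nonempty open set $\omega\subset\Omega$, numbers $\lambda_j\to\infty$, and $L^2$-normalized functions $f_j\in C^\infty(\overline\Omega)$ vanishing on $\omega$, such that
\[
\sup_{|t|\le T}\|e^{-itH_\sigma}f_j-e^{-it\lambda_j}f_j\|_{L^2(\Omega)}\to0\qquad\text{for every }T>0.
\]
In particular, $H_\sigma$ is not observable from $\omega$ in any time.
\end{thm}

\begin{rem}
By \cite{AM}, no continuous potential in the Neumann cube has this effect. Thus the theorem of Anantharaman and Maci\`a does not extend to smooth densities carried by a hyperplane.
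\end{rem}

\subsection{Outline of the proofs}
After reflection, solutions are Fourier series over a lattice $\Gamma$. Multiplication by a function only couples nearby lattice points, up to small errors. A Robin condition on a face couples any two points whose components parallel to that face are close. Over bounded times, such a coupling matters only if the two points have comparable energies, in the sense that their squared lengths differ by a bounded amount.

In dimension two, we first show that a sequence of solutions which is not seen from $\omega$ concentrates on lattice points almost orthogonal to finitely many lattice vectors. These points are arranged in lines. The main step is Lemma \ref{lem:decouple}: once the other points have been discarded, the boundary couples a line only to itself and to its mirror images. Each line then carries a scalar Schr\"odinger equation on a circle, for which unique continuation holds.

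In dimension three, a unit step in the third lattice direction can compensate for a large difference of energies. We use this to couple two lines of different slopes. They carry a system of two ordinary differential equations. We choose $\sigma$ so that this system has a solution whose two components vanish on different intervals. Since the slopes differ, the two corresponding waves vanish simultaneously on an open subset of the cube.

\subsection{Discussion}
The reduction to one-dimensional equations along rational directions follows the strategy of \cite{BZ1,AM,BBZ}. The norms of Section \ref{sec:est} are of the type introduced by Bourgain \cite{Bou}. The $L^4$ estimate is Zygmund's \cite{Zyg}, used as in \cite{BBZ,BZ2}, and the final compactness argument is that of Bardos, Lebeau and Rauch \cite{BLR}. What is specific to the Robin problem is the coupling between distant lattice points. It has to be excluded in Theorem \ref{thm:two}, and it is the source of Theorem \ref{thm:three}.

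The mechanism of Theorem \ref{thm:three} differs from that of bouncing ball modes in partially rectangular billiards \cite{Has,LZ}, where concentration is produced by the shape of the table. Here the billiard flow is that of the cube, for which the Neumann problem is observable.

Two questions remain open. The functions $f_j$ of Theorem \ref{thm:three} are approximate eigenfunctions, and we do not prove that exact eigenfunctions avoid $\omega$. Also, our coefficient is nonconstant in an essential way, and we do not treat coefficients which are constant on each face when $d\ge3$.

\subsection*{Plan of the paper}
Section \ref{sec:est} contains the reduction to a torus and the basic estimates. Theorem \ref{thm:two} is proved in Section \ref{sec:two}, and Theorem \ref{thm:three} in Section \ref{sec:three}. A one-dimensional uniqueness lemma is proved in Appendix \ref{app}.

\section{Reflection and Fourier estimates}\label{sec:est}

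\subsection{Reduction to a torus}
Let $\T=\prod_i\R/2a_i\Z$ and $\Gamma=\prod_i(\pi/a_i)\Z$. We identify functions on $\Omega$ with functions on $\T$ which are even in each variable, and write $f=\sum_{n\in\Gamma}f_ne^{in\cdot x}$. The subtori $\{x_i=0\}$ and $\{x_i=a_i\}$ are called \emph{walls}. On each wall $S$, the coefficient $\sigma$ extends evenly to a continuous function $\sigma_S$. Set
\[
\mu_S=2\sigma_S\,dS,\qquad \mu=\sum_S\mu_S .
\]
Comparing quadratic forms, we have $H\psi=-\Delta\psi+\mu\psi$ in $H^{-1}(\T)$ for all $\psi$ in the domain of $H$.

\subsection{Stationary estimates}
Write $\wt s=1+|s|$ and, for $\lambda\in\R$,
\[
\|f\|_{s,\lambda}^2=\sum_{n\in\Gamma}\wt{|n|^2-\lambda}^{2s}|f_n|^2 .
\]
Norms without subscripts are $L^2$ norms.

\begin{lem}\label{lem:stat}
The following estimates hold with constants independent of $\lambda$.

\noindent{\rm(i)} For each wall $S$, $\|f\|_{L^2(S)}\le C\|f\|_{1/3,\lambda}$.

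\noindent{\rm(ii)} For $\psi$ in the domain of $H$, $\|\psi\|_{2/3,\lambda}\le C(\|\psi\|+\|(H-\lambda)\psi\|)$.

\noindent{\rm(iii)} If $d=2$, then $\|f\|_{L^4(\T)}\le C\|f\|_{2/3,\lambda}$.
\end{lem}

\begin{proof}
For real $k$ and $\gamma$ we have $|k^2-\gamma|\ge(|k|-\sqrt{\gamma_+})^2$. Hence
\begin{equation}\label{eq:sum}
\sup_{\gamma\in\R}\ \sum_{k\in(\pi/a_i)\Z}\wt{k^2-\gamma}^{-2/3}<\infty .
\end{equation}
Assertion (i) follows by fixing the frequency parallel to $S$ and applying the Cauchy--Schwarz inequality in the normal frequency.

By (i) and duality, $\|\mu\psi\|_{-1/3,\lambda}\le C\|\psi\|_{1/3,\lambda}$, which is finite since $\psi\in H^1$. The identity $(|n|^2-\lambda)\psi_n=((H-\lambda)\psi)_n-(\mu\psi)_n$ gives
\[
\|\psi\|_{2/3,\lambda}\le C\big(\|\psi\|+\|(H-\lambda)\psi\|+\|\psi\|_{1/3,\lambda}\big)<\infty .
\]
Since $\|\psi\|_{1/3,\lambda}^2\le C\|\psi\|\,\|\psi\|_{2/3,\lambda}$, the last term can be absorbed. This proves (ii).

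For (iii), suppose first that the frequencies of $f$ satisfy $|n|^2\in[\Lambda,\Lambda+1]$. Let $q\in\Gamma\setminus\{0\}$. If $n$ and $n+q$ are both such frequencies, then $m=n+q/2$ satisfies $|m\cdot q|\le1/2$, and $|m|^2$ lies in a fixed interval of length one. Thus the component of $m$ along $q$ is bounded, and the orthogonal component lies in two intervals of bounded length. The number of such $n$ is therefore bounded independently of $q$ and $\Lambda$. Applying Parseval's identity to $|f|^2$ gives $\|f\|_{L^4}\le C\|f\|$. The general case follows by summing over unit intervals, since $\sum_{k\in\Z}\wt k^{-4/3}<\infty$.
\end{proof}

\subsection{Time-dependent estimates}
For a function $U$ on $\R\times\T$, let
\[
\widetilde U(\lambda)=\int e^{i\lambda t}U(t)\,dt,\qquad \|U\|_s^2=\int\|\widetilde U(\lambda)\|_{s,\lambda}^2\,d\lambda .
\]
Thus $\|U\|_0$ is a constant multiple of the $L^2$ norm. We denote the scalar products of $L^2(\R\times\T)$ and $L^2(\R\times S)$ by $(\cdot,\cdot)$ and $(\cdot,\cdot)_S$. Lemma \ref{lem:stat} and Plancherel's theorem give
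\begin{equation}\label{eq:trace}
\|U\|_{L^2(\R\times S)}\le C\|U\|_{1/3},\qquad \|bU\|_0\le C\|b\|_{L^4(\T)}\|U\|_{2/3},
\end{equation}
the second for $d=2$ and $b$ independent of $t$. If $\chi\in C_c^\infty(\R)$ and $U=\chi(t)e^{-itH}u_0$, then $\widetilde U(\lambda)=\widetilde\chi(\lambda-H)u_0$. By Lemma \ref{lem:stat}(ii) and the spectral theorem,
\begin{equation}\label{eq:apriori}
\|U\|_{2/3}\le C_\chi\|u_0\| .
\end{equation}

For $Z\subset\Gamma$, let $P_Z$ be the projection onto the frequencies in $Z$. Let $\Pi_K$ be the projection onto the pairs $(\lambda,n)$ with $||n|^2-\lambda|\le K$. Then
\begin{equation}\label{eq:trunc}
\|U-\Pi_KU\|_s\le K^{s-2/3}\|U\|_{2/3},\qquad 0\le s\le2/3 .
\end{equation}

\section{Observability on rectangles}\label{sec:two}

Throughout this section $d=2$. We regard $\omega$ as a subset of $\T$ and write $b$ for its indicator function. The main part of the proof is the following statement.

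\begin{prop}\label{prop:high}
Let $T>0$. There is no sequence of solutions $u_j(t)=e^{-itH}u_j(0)$ such that
\[
\|u_j(0)\|=1,\qquad u_j(0)\rightharpoonup0,\qquad \int_0^T\|u_j(t)\|_{L^2(\omega)}^2\,dt\to0 .
\]
\end{prop}

Suppose that such a sequence exists. Fix $\chi\in C_c^\infty(0,T)$ equal to one on an open interval $J$, and set $U_j=\chi u_j$. Then $\|bU_j\|_0\to0$. By \eqref{eq:apriori}, the sequence $U_j$ is bounded for the norm $\|\cdot\|_{2/3}$. It tends weakly to zero in $L^2$, and hence also in the Hilbert spaces defined by the norms $\|\cdot\|_s$ with $s\le2/3$. We reach a contradiction in subsection \ref{ss:proof}.

\subsection{Nonresonant frequencies}
For a primitive vector $v\in\Gamma$ and $M>0$, let
\[
Z(v,M)=\{n\in\Gamma:|n\cdot v|\le M\}.
\]

\begin{lem}\label{lem:nonres}
For every $\eps>0$ there is a finite union $Z$ of sets $Z(v,M)$, invariant under the coordinate reflections, such that
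\[
\limsup_{j\to\infty}\|U_j-P_ZU_j\|_{1/3}\le\eps .
\]
\end{lem}

\begin{proof}
Let $b_0>0$ be the mean of $b$. Given $\delta>0$, choose a trigonometric polynomial $p$ with mean $b_0$ and $\|b-p\|_{L^4}\le\delta$. Let $\mathcal V$ be a finite reflection-invariant set of primitive vectors such that each nonzero frequency of $p$ is a multiple of some $v\in\mathcal V$. Set $Z=\bigcup_{v\in\mathcal V}Z(v,M)$ and $V_j=U_j-P_ZU_j$.

If $q\ne0$ is a frequency of $p$ and $n\notin Z$, then
\[
\big||n|^2-|n-q|^2\big|\ge2M-|q|^2 .
\]
Given $K$, choose $M$ so that the right-hand side exceeds $2K$ for all such $q$. Then $((p-b_0)\Pi_KU_j,\Pi_KV_j)=0$. Using $(U_j,V_j)=\|V_j\|^2$, together with \eqref{eq:trace} and \eqref{eq:trunc}, we get
\[
b_0\|V_j\|^2\le|(bU_j,V_j)|+C\delta+C_pK^{-2/3}.
\]
The first term on the right tends to zero. Choose $\delta$ small and then $K$ large. The lemma follows from $\|V_j\|_{1/3}^2\le\|V_j\|_0\|U_j\|_{2/3}$.
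\end{proof}

\subsection{Lattice lines}
Fix a primitive vector $v\in\Gamma$. A \emph{line} is a coset $L$ of $\Z v$ in $\Gamma$. Lines are labelled bijectively by integers $k_L$, where $\det(v,n)=k_L\operatorname{covol}(\Gamma)$ for $n\in L$. Let $n_L\in L$ be the point for which
\[
\beta_L=n_L\cdot v/|v|^2\in[0,1).
\]
With $c_v=\operatorname{covol}(\Gamma)^2/|v|^2$, we have
\begin{equation}\label{eq:line}
|n_L+lv|^2=E_L+|v|^2(l+\beta_L)^2,\qquad E_L=c_vk_L^2,\qquad l\in\Z .
\end{equation}
Set $e_L(t,x)=e^{i(n_L\cdot x-E_Lt)}$ and $\Sone=\R/2\pi\Z$. Define functions $w_{j,L}$ on $\R\times\Sone$ by
\[
P_LU_j(t,x)=e_L(t,x)\,w_{j,L}(t,v\cdot x).
\]
For a wall $S$, put $\kappa_S=1$ if $v$ is normal to $S$, and $\kappa_S=2$ otherwise.

\begin{lem}\label{lem:decouple}
Let $\rho\in C_c^\infty(J)$, $l\in\Z$ and $\Phi_L=\rho(t)e^{ilv\cdot x}e_L$. As $j\to\infty$,
\begin{gather}
\sum_L\big|(b(U_j-P_LU_j),\Phi_L)\big|^2\to0,\label{eq:dec1}\\
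\sum_L\big|(\sigma_S(U_j-\kappa_SP_LU_j),\Phi_L)_S\big|^2\to0\qquad\text{for every wall }S.\label{eq:dec2}
\end{gather}
\end{lem}

\begin{proof}
\emph{Uniform bounds.} The numbers $E_L$ belong to $c_v\Z$, and each value occurs at most twice. Periodizing in time and applying Bessel's inequality, we obtain for any Schwartz function $\rho$
\begin{equation}\label{eq:bessel}
\sum_L|(G,\Phi_L)|^2\le C[\rho]^2\|G\|^2,\qquad \sum_L|(G,\Phi_L)_S|^2\le C[\rho]^2\|G\|_{L^2(\R\times S)}^2,
\end{equation}
where $[\rho]=\sup_t\wt t|\rho(t)|$. The terms involving $P_L$ can be estimated separately for each $L$ by the Cauchy--Schwarz inequality, and then summed using $\sum_L\|P_LG\|_s^2=\|G\|_s^2$. In view of \eqref{eq:trace}, the square roots of the sums in \eqref{eq:dec1} and \eqref{eq:dec2}, with $G$ in place of $U_j$, are therefore at most
\[
C[\rho]\min\big(\|b\|_{L^4}\|G\|_{2/3},\ \|b\|_{L^\infty}\|G\|_0\big)\qquad\text{and}\qquad C[\rho]\,\|\sigma_S\|_{L^\infty}\|G\|_{1/3},
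\]
respectively.

\emph{Reduction.} These bounds allow us to make the following replacements in turn, each with an error which is arbitrarily small in the limit $j\to\infty$. First, replace $b$ and $\sigma_S$ by trigonometric polynomials, and then, by linearity, by single exponentials $e^{iq\cdot x}$. Next, replace $\rho$ by a Schwartz function whose Fourier transform has compact support. Finally, by Lemma \ref{lem:nonres} and \eqref{eq:trunc}, replace $U_j$ by
\[
G_j=\Pi_KP_ZU_j ,
\]
where $K$ is so large that $\widetilde\rho$ is supported in $[-K,K]$. The functions $G_j$ are still even in each variable.

Since $G_j$ tends weakly to zero, each individual term of the two sums tends to zero. It thus suffices to show that the terms with $|k_L|$ large vanish for all $j$. Observe that a frequency $n$ of $G_j$ contributes to the term indexed by $L$ only if
\begin{equation}\label{eq:res}
n\in Z\qquad\text{and}\qquad \big||n|^2-E_L\big|\le2K .
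\end{equation}

\emph{The interior term.} In \eqref{eq:dec1}, the only possible frequency is $n=n_L+lv-q$. If $q\in\Z v$, it belongs to $L$ and has been subtracted. Otherwise it belongs to a line $L'$ such that $k_{L'}-k_L$ is a fixed nonzero integer, and $|n|^2=E_{L'}+O(1)$. This contradicts \eqref{eq:res} when $|k_L|$ is large.

\emph{The boundary term.} We may assume that $S$ is horizontal. Write $n^*=(n_1,-n_2)$. A contributing frequency satisfies \eqref{eq:res} and
\begin{equation}\label{eq:tang}
n_1=(n_L+lv-q)_1 .
\end{equation}
We claim that, for $|k_L|$ large, these conditions imply $n\in L\cup L^*$.

Otherwise there is a sequence of counterexamples with $|k_L|\to\infty$. Passing to a subsequence, we may assume that $n\in Z(v',M)$ for fixed $v'$ and $M$, and that
\[
n_L/|n_L|\to\xi,\qquad n/|n|\to\xi',\qquad \xi\perp v,\quad \xi'\perp v' .
\]
By \eqref{eq:res} we have $|n|/|n_L|\to1$, so \eqref{eq:tang} gives $\xi_1'=\xi_1$. Hence $\xi'=\xi$ or $\xi'=\xi^*$. Reflecting $n$ and $v'$ if necessary, we may assume that $\xi'=\xi$. Then $v'=\pm v$, and so $n\cdot v$ is bounded. By \eqref{eq:line} and \eqref{eq:res}, the line $L'$ containing $n$ satisfies $E_{L'}=E_L+O(1)$. This forces $k_{L'}=\pm k_L$, and the equality $\xi'=\xi$ selects the positive sign. Thus $n\in L$, which proves the claim.

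If $v$ is normal to $S$, then $L^*=L$, and the term vanishes because $\kappa_S=1$. Otherwise the second coordinate of $n_L$ is large. By \eqref{eq:line} and \eqref{eq:res}, the contributing frequencies on $L$ lie within bounded distance of $n_L$, so they are distinct from their mirror images. Since $G_j$ is even and $e^{in\cdot x}=e^{in^*\cdot x}$ on $S$, the lines $L$ and $L^*$ give equal contributions. The term vanishes because $\kappa_S=2$.
\end{proof}

\subsection{The equation on a line}
Define a function $\alpha$ and a finite real measure $W$ on $\Sone$ by pushing forward under $\pi_v(x)=v\cdot x$:
\[
\alpha\,d\theta=\frac{2\pi}{|\T|}(\pi_v)_*(b\,dx),\qquad W=\frac{2\pi}{|\T|}\sum_S\kappa_S(\pi_v)_*\mu_S .
\]
Then $0\le\alpha\le1$, and $\alpha>0$ on a set of positive measure. For $\beta\in\R$, let
\[
A_\beta=|v|^2(-i\partial_\theta+\beta)^2+W ,
\]
defined as a self-adjoint operator by its form on $H^1(\Sone)$. Given a function $w(t,\theta)$, write $w^\rho=\int\rho(t)w(t,\cdot)\,dt$.

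For $w=\sum_lw_l(t)e^{il\theta}$ and $\beta\in[0,1]$, set
\[
\mathcal N_\beta(w)^2=\sum_l\int\big\langle\lambda-|v|^2(l+\beta)^2\big\rangle^{4/3}|\widetilde w_l(\lambda)|^2\,d\lambda .
\]
By \eqref{eq:line}, and by the inequality $\wt s\le\wt{\lambda-s}\wt\lambda$, we have
\begin{equation}\label{eq:N}
\sum_L\mathcal N_{\beta_L}(w_{j,L})^2=\|U_j\|_{2/3}^2,\qquad \|w^\rho\|_{H^{4/3}(\Sone)}\le C_\rho\,\mathcal N_\beta(w).
\end{equation}
In particular, the functions $w_{j,L}^\rho$ are continuous.

Let $\rho\in C_c^\infty(J)$ be real and let $l\in\Z$. Since $\|bU_j\|\to0$, equations \eqref{eq:dec1} and \eqref{eq:bessel} give
\begin{equation}\label{eq:A}
\sum_L\big|\big(\alpha\,w_{j,L}^\rho\big)_l\big|^2\to0 ,
\end{equation}
where the subscript $l$ denotes a Fourier coefficient on $\Sone$. On $J$, the function $U_j$ solves $i\partial_tU_j=-\Delta U_j+\mu U_j$. Testing against $\Phi_L$ yields
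\[
\Big(U_j,\big(i\rho'-|v|^2(l+\beta_L)^2\rho\big)e^{ilv\cdot x}e_L\Big)=2\sum_S(\sigma_SU_j,\Phi_L)_S .
\]
By \eqref{eq:dec2}, it follows that
\begin{equation}\label{eq:B}
\sum_L\big|\big(A_{\beta_L}w_{j,L}^\rho+i\,w_{j,L}^{\rho'}\big)_l\big|^2\to0 .
\end{equation}
Here $A_{\beta_L}$ is applied in the sense of distributions.

We will use the following lemma, proved in Appendix \ref{app}.

\begin{lem}\label{lem:uc}
Let $w\in L^2(J\times\Sone)$. Suppose that $w^\rho\in H^1(\Sone)$ and $A_\beta w^\rho=-iw^{\rho'}$ for all real $\rho\in C_c^\infty(J)$. If $w$ vanishes on $J\times I$, where $I\subset\Sone$ has positive measure, then $w=0$.
\end{lem}

\subsection{Proof of Proposition \ref{prop:high}}\label{ss:proof}
Fix $l_0\in\Z$ and let
\[
m_{j,L}=\int_J|(w_{j,L})_{l_0}(t)|^2\,dt .
\]
We first show that $\sum_Lm_{j,L}\to0$. Suppose instead that this sum is bounded below along a subsequence.

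Enumerate the pairs $(\rho,l)$, with $\rho$ in a countable dense subset of the real functions in $C_c^\infty(J)$. Let $r_{j,L}$ be the sum of the terms indexed by $L$ in \eqref{eq:A} and \eqref{eq:B}, taken over the first $N_j$ pairs. If $N_j\to\infty$ sufficiently slowly, then $\sum_Lr_{j,L}\le\delta_j$ for some positive $\delta_j\to0$. By \eqref{eq:N},
\[
\sum_L\Big(\mathcal N_{\beta_L}(w_{j,L})^2+\frac{r_{j,L}}{\delta_j}\Big)\le C\sum_Lm_{j,L}.
\]
Hence there is a line $L=L_j$ such that $m_{j,L}>0$ and
\[
\mathcal N_{\beta_L}(w_{j,L})^2+r_{j,L}/\delta_j\le Cm_{j,L}.
\]

Consider the functions $m_{j,L_j}^{-1/2}w_{j,L_j}$. Pass to a subsequence along which they converge weakly in $L^2$ to a function $w$, and $\beta_{L_j}\to\beta$. Their Fourier coefficients of index $l_0$ are bounded in $H^{2/3}(\R)$ and supported in $[0,T]$, so they converge strongly in $L^2$. Thus $\int_J|w_{l_0}|^2\,dt=1$. By \eqref{eq:N}, their averages against any fixed $\rho$ converge to $w^\rho$ weakly in $H^{4/3}(\Sone)$, and hence uniformly. We may therefore pass to the limit in the normalized terms of \eqref{eq:A} and \eqref{eq:B}. By density,
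\[
\alpha w^\rho=0,\qquad A_\beta w^\rho=-iw^{\rho'}
\]
for all real $\rho\in C_c^\infty(J)$. Lemma \ref{lem:uc} gives $w=0$ on $J\times\Sone$, a contradiction.

We have shown that $\sum_Lm_{j,L}\to0$ for every $v$ and $l_0$. The set $Z(v,M)$ consists of points $n_L+lv$ with $|l|\le M/|v|^2+1$. Consequently,
\[
\int_J\|P_ZU_j(t)\|^2\,dt\to0
\]
for every set $Z$ as in Lemma \ref{lem:nonres}. That lemma now implies $\int_J\|U_j(t)\|^2\,dt\to0$. This is impossible, since $\|U_j(t)\|=1$ on $J$. \qed

\subsection{Proof of Theorem \ref{thm:two}}
Let $\mathcal K_T$ be the closed space of initial data whose solutions vanish on $(0,T)\times\omega$. It is finite-dimensional for every $T>0$, since an infinite orthonormal sequence in it would contradict Proposition \ref{prop:high}. These spaces decrease as $T$ increases. Given $T$, we can therefore find $0<T_1<T_2<T$ with $\mathcal K_{T_1}=\mathcal K_{T_2}$.

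This space is invariant under $e^{-isH}$ for $0\le s\le T_2-T_1$. If it were nonzero, it would contain an eigenfunction of $H$ vanishing on $\omega$. This is impossible, because eigenfunctions are real analytic in $\Omega$. Hence $\mathcal K_T=\{0\}$.

If \eqref{eq:obs} failed, there would be normalized initial data for which its right-hand side tends to zero. Every weak limit of these data belongs to $\mathcal K_T$, so they tend weakly to zero. This contradicts Proposition \ref{prop:high}. \qed

\section{Invisible waves in the cube}\label{sec:three}

It suffices to prove Theorem \ref{thm:three} for $d=3$. In higher dimensions, we take $\sigma$ and $f_j$ independent of the additional variables. We denote the coordinates by $(x,y,z)$, so that $\T=(\R/2\pi\Z)^3$. The coefficient will be
\begin{equation}\label{eq:sigma}
\sigma=\sigma_0(y)+2\sigma_1(y)\cos x\quad\text{on the face }\{z=0\},
\end{equation}
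and zero on the other faces. Thus $\mu=2\sigma\,\delta(z)$. In this section a \emph{profile} is a smooth, real, even, $2\pi$-periodic function. The functions $\sigma_0$ and $\sigma_1$ will be profiles.

\subsection{Two resonant lines}
Let $p\to\infty$ through a sequence of odd integers such that
\begin{equation}\label{eq:p}
\sqrt7\,p\to\tfrac12\pmod 1 .
\end{equation}
Such a sequence exists because $\sqrt7$ is irrational. Set
\[
N=2p,\qquad R_1=\frac{3p^2-1}2,\qquad R_2=R_1+1,\qquad \Lambda=R_1^2+8p^2 .
\]
Since $R_2^2-R_1^2=3p^2$, for both $m=1$ and $m=2$ we have
\begin{equation}\label{eq:twolines}
R_m^2+(N+l)^2+(N/m-ml)^2=\Lambda+(1+m^2)l^2,\qquad l\in\Z .
\end{equation}
For a profile $h=\sum_lh_le^{il\theta}$, define
\begin{align*}
F_m[h]&=\sum_lh_l\cos(R_mx)\cos((N+l)y)\cos((N/m-ml)z)\\
&=\frac12\cos(R_mx)\sum_\pm\cos(Ny\pm Nz/m)\,h(y\mp mz).
\end{align*}
This is a smooth function on $\T$, even in each variable. It satisfies
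\begin{equation}\label{eq:F}
(-\Delta-\Lambda)F_m[h]=-(1+m^2)F_m[h''],\qquad F_m[h]\big|_{z=0}=\cos(R_mx)\cos(Ny)h(y).
\end{equation}

\subsection{The boundary terms}
For an integer $R$, let
\begin{align*}
B_R[h]&=2\cos(Rx)\cos(Ny)h(y)\,\delta(z)\\
&=\frac1\pi\sum_l\sum_{k\in\Z}h_l\cos(Rx)\cos((N+l)y)\,e^{ikz}.
\end{align*}

\begin{lem}\label{lem:B}
For each profile $h$, the distributions
\[
B_{R_1}[h]-\frac2\pi F_1[h],\qquad B_{R_2}[h]-\frac2\pi F_2[h],\qquad B_{R_1-1}[h],\qquad B_{R_2+1}[h]
\]
tend to zero in the norm $\|\cdot\|_{-2/3,\Lambda}$.
\end{lem}

\begin{proof}
By \eqref{eq:sum}, the terms with a given index $l$ have total norm at most $C|h_l|$. Since $\sum_l|h_l|<\infty$, it suffices to consider a fixed $l$. Put
\[
\gamma=\Lambda-R^2-(N+l)^2 .
\]
When $R=R_m$, subtracting $\frac2\pi F_m[h]$ removes the indices $k=\pm k_*$, where $k_*=N/m-ml$. We must show that the sum of $\wt{k^2-\gamma}^{-4/3}$ over the remaining indices tends to zero. By \eqref{eq:sum}, it is enough to check that the minimum of $|k^2-\gamma|$ over these indices tends to infinity.

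For $R=R_m$, equation \eqref{eq:twolines} gives $\gamma=k_*^2-(1+m^2)l^2$. The minimum is at least $2k_*-1-(1+m^2)l^2$, which tends to infinity.

For $R=R_2+1$, we have $\gamma=-2p^2+O(p)\to-\infty$.

For $R=R_1-1$, we have $\gamma=7p^2-4pl-l^2-2$, and hence
\[
\sqrt\gamma=\sqrt7\,p-2l/\sqrt7+o(1).
\]
By \eqref{eq:p}, this converges modulo one to $1/2-2l/\sqrt7$, which is not an integer. Therefore $|k^2-\gamma|\ge c_l\,p$ for all $k\in\Z$ and all large $p$, with $c_l>0$.
\end{proof}

Let $g_1$ and $g_2$ be profiles, and let $f=F_1[g_1]+F_2[g_2]$. By \eqref{eq:sigma} and \eqref{eq:F},
\[
\mu f=B_{R_1}[\sigma_0g_1+\sigma_1g_2]+B_{R_2}[\sigma_0g_2+\sigma_1g_1]+B_{R_1-1}[\sigma_1g_1]+B_{R_2+1}[\sigma_1g_2].
\]
Suppose that, for some constant $E$,
\begin{equation}\label{eq:system}
\begin{aligned}
-2g_1''+\tfrac2\pi(\sigma_0g_1+\sigma_1g_2)&=Eg_1,\\
-5g_2''+\tfrac2\pi(\sigma_0g_2+\sigma_1g_1)&=Eg_2 .
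\end{aligned}
\end{equation}
Set $\lambda=\Lambda+E$. The norms $\|\cdot\|_{s,\lambda}$ and $\|\cdot\|_{s,\Lambda}$ are uniformly equivalent, so Lemma \ref{lem:B} and \eqref{eq:F} give
\begin{equation}\label{eq:quasi}
\eta_p:=\|(-\Delta+\mu-\lambda)f\|_{-2/3,\lambda}\to0 .
\end{equation}

\subsection{Choice of the coefficient}
We prescribe a solution of \eqref{eq:system} and solve for the coefficients. Choose a profile $g$ which is affine near each point where $g=1/2$, and such that
\[
g(\theta)=1\ \text{ if }\operatorname{dist}(\theta,\pi\Z)\le\frac\pi{10},\qquad g(\theta)=0\ \text{ if }\operatorname{dist}(\theta,\pi\Z)\ge\frac\pi5 .
\]
Let $g_1=g$ and $g_2=1-g$. Taking the sum and the difference of the equations \eqref{eq:system}, we see that they hold if
\[
\frac2\pi(\sigma_0+\sigma_1)=E-3g'',\qquad \frac2\pi(\sigma_0-\sigma_1)=E+\frac{7g''}{2g-1}.
\]
The numerator of the last fraction vanishes near every zero of its denominator. These formulas therefore define profiles $\sigma_0$ and $\sigma_1$, independent of $p$. Increasing $E$ adds a constant to $\sigma_0$ and leaves $\sigma_1$ unchanged, so we can arrange that $\sigma\ge0$.

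Let
\[
\omega=\Big\{(x,y,z)\in\Omega:\ \Big|y-\frac\pi2\Big|+\Big|z-\frac\pi4\Big|<\frac\pi{20}\Big\}.
\]
On $\omega$, the numbers $y\pm z$ lie within $\pi/20$ of $3\pi/4$ and $\pi/4$, so $g_1(y\pm z)=0$. The numbers $y\pm2z$ lie within $\pi/10$ of $\pi$ and $0$, so $g_2(y\pm2z)=0$. Hence $f$ vanishes on $\omega$. On the other hand, $F_1[g_1]$ and $F_2[g_2]$ are orthogonal, and Parseval's identity shows that $\|f\|$ tends to a positive limit.

\subsection{Proof of Theorem \ref{thm:three}}
Let $\varphi\in L^2(\Omega)$ and $\psi=(H-\lambda-i)^{-1}\varphi$. Since $f$ belongs to the form domain of $H$, equation \eqref{eq:quasi} and Lemma \ref{lem:stat}(ii) give
\[
\Big|\int_\Omega f\,\overline{(H-\lambda)\psi}\,\Big|\le C\eta_p\|\psi\|_{2/3,\lambda}\le C\eta_p\|\varphi\| .
\]
Thus $\|(H-\lambda)(H-\lambda+i)^{-1}f\|\le C\eta_p$. For real $s$ and $t$ we have
\[
|e^{-its}-1|\le(2+|t|)\,\frac{|s|}{|s+i|},
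\]
so the spectral theorem yields
\[
\|e^{-itH}f-e^{-it\lambda}f\|\le C(2+|t|)\,\eta_p .
\]
The functions $f/\|f\|$ have all the required properties. Since they vanish on $\omega$, the right-hand side of \eqref{eq:obs} tends to zero along this sequence for every $T$. \qed

\appendix
\section{Proof of Lemma \ref{lem:uc}}\label{app}

The form $\int|f|^2\,dW$ is infinitesimally bounded with respect to $\int|f'|^2$. Hence $A_\beta$ has an orthonormal basis of eigenfunctions, with eigenvalues $\nu_k\ge ck^2-C$. Pairing the equation with these eigenfunctions shows that
\[
w(t)=e^{-itA_\beta}w_*\quad\text{for almost every }t\in J,
\]
for some $w_*\in L^2(\Sone)$.

Fix an eigenvalue $\nu$. We isolate it by the classical construction of biorthogonal functions, as in \cite{FR}. The entire function
\[
Q(\zeta)=\prod_{\nu_k\ne\nu}\Big(1-\frac{\zeta-\nu}{\nu_k-\nu}\Big)
\]
satisfies $|Q(\zeta)|\le Ce^{C|\zeta|^{1/2}}$. Let $\phi$ be a Gevrey function of order $3/2$, with integral one and with support in a compact interval $J_0\subset J$. Its transform $\widehat\phi(\zeta)=\int\phi(t)e^{-it\zeta}\,dt$ satisfies
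\[
|\widehat\phi(\zeta)|\le C\exp\Big(\max_{t\in J_0}t\operatorname{Im}\zeta-c|\zeta|^{2/3}\Big).
\]
By the Paley--Wiener theorem, $Q(\zeta)\widehat\phi(\zeta-\nu)=\widehat\rho(\zeta)$ for some $\rho\in C_c^\infty(J)$. We have $\widehat\rho(\nu)=1$, and $\widehat\rho$ vanishes at all other eigenvalues. Thus $\psi=w^\rho$ is the projection of $w_*$ onto the eigenspace of $\nu$, and it vanishes almost everywhere on $I$.

It remains to show that $\psi=0$. On the real line, $f=e^{i\beta\theta}\psi$ is continuous and solves
\[
f''=fm,\qquad m=|v|^{-2}(W-\nu\,d\theta),
\]
where $m$ is a locally finite measure. Let $\theta_0$ be an accumulation point of zeros of $f$. The derivative $f'$ has locally bounded variation, and it has no jump at $\theta_0$ because $f(\theta_0)=0$. Hence $f'(\theta_0)=0$. Integrating twice on $I_\delta=[\theta_0-\delta,\theta_0+\delta]$ gives
\[
\sup_{I_\delta}|f|\le\delta\,|m|(I_\delta)\sup_{I_\delta}|f| ,
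\]
so $f$ vanishes near $\theta_0$. The set of accumulation points of zeros is thus nonempty, open and closed. It follows that $f=0$. Since $\nu$ was arbitrary, $w=0$. \qed

\end{document}
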